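\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{propo}{Proposition}[section]
\newtheorem{corol}[propo]{Corollary}
\newtheorem{theor}[propo]{Theorem}
\newtheorem{lemma}[propo]{Lemma}
\theoremstyle{remark}
\newtheorem{remar}[propo]{Remark}
\numberwithin{equation}{section}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\bo}{\mathfrak{b}}
\newcommand{\uu}{\mathfrak{u}}
\newcommand{\vv}{\mathfrak{v}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\al}{\alpha}
\newcommand{\ep}{\varepsilon}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\str}{\operatorname{str}}
\newcommand{\dep}{\operatorname{dp}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title[Kac-Moody superalgebras with isotropic roots]{Weyl groupoids and
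defining relations for Kac-Moody superalgebras with isotropic roots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the universal and the contragredient root superalgebra coincide
for the non-symmetrizable Kac-Moody superalgebras $Q^\pm(m,n,t)$, and we give
minimal defining relations. This was the last undecided case of the Gabber-Kac
problem for Kac-Moody superalgebras with an isotropic root. The proof combines
the reflections of the Weyl groupoid with a Bochner formula, which replaces the
missing Casimir operator. We also obtain a denominator identity and, for
integrable highest weight modules, unitarity, complete reducibility and a
character formula.
\end{abstract}

\maketitle

\section*{Introduction}

There are two ways to attach a Lie algebra to a generalized Cartan matrix.
Starting from the Chevalley relations, one either divides by the largest ideal
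meeting the Cartan subalgebra trivially, or one imposes the Serre relations.
Gabber and Kac \cite{GK81} proved that the results agree if the matrix is
symmetrizable. Their tool is the Casimir operator.

For Lie superalgebras with isotropic odd roots the Serre relations do not
suffice, see Yamane \cite{Yam99}. Gorelik, Hinich and Serganova \cite{GHS}
formulated the problem in this setting by means of a groupoid of reflections.
They define a \emph{universal} root superalgebra $\g^{\mathtt U}$ by imposing
the Chevalley relations for all bases which can be reached by reflections. It
maps onto the \emph{contragredient} superalgebra $\g^{\mathtt C}$, defined by
dividing out the largest ideal as above. For an admissible, indecomposable and
fully reflectable component of their groupoid, that is, for an indecomposable
Kac-Moody superalgebra, they prove that $\g^{\mathtt U}=\g^{\mathtt C}$ except
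in the following cases.
\begin{itemize}
\item[(a)] $\g^{\mathtt C}=\mathfrak{gl}(1|1)$, or $\g^{\mathtt U}$ is
$\mathfrak{sl}(n|n)^{(i)}$, $i=1,2,4$, or $\mathfrak{sq}(n)^{(2)}$.
\item[(b)] The component is indefinite and not symmetrizable.
\end{itemize}
In case (a) the two algebras differ, and case (b) is left open. By the
classification of Hoyt and Serganova \cite{HoS07}, \cite{Hoy10}, \cite{Ser11},
the indefinite components with an isotropic root are those of the superalgebras
$Q^\pm(m,n,t)$. They have rank three, their Cartan matrices have irrational
entries, and they carry no nondegenerate invariant form.

In this paper we settle case (b) in the presence of an isotropic root. We show
in Thm.~\ref{th:UC} that $\g^{\mathtt U}=\g^{\mathtt C}$ for all
$Q^\pm(m,n,t)$. Hence (a) is the complete list of exceptions among Kac-Moody
superalgebras with an isotropic root (Cor.~\ref{co:list}). More precisely, the
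positive part of $Q^\pm(m,n,t)$ has a minimal presentation with three
generators and six relations (Thm.~\ref{th:rel}). This follows from the
computation of its entire homology in Thm.~\ref{th:triv}. We do not treat
components without isotropic roots.

Our use of reflections parallels the work of Heckenberger and Schneider on Nichols
algebras \cite{HS10}, see also \cite{HY08}. They study an algebra with unknown
relations by splitting off a factor of rank one and replacing it by its dual.
This changes the algebra, but it preserves the complementary factor, and thus
information can be carried through the Weyl groupoid to a place where it is
easy to read off. We carry two things in this way: homology classes
(Prop.~\ref{pr:refl}) and positivity of contravariant forms
(Sect.~\ref{sec:pos}).

Reflections give no information in regular dominant weights. There the
classical argument of Kostant \cite{Kos61} and of Garland and Lepowsky
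\cite{GL76} uses the Casimir operator. We use instead an algebraic version of
the Bochner-Kodaira formula for a K\"ahler metric on the flag manifold
(Prop.~\ref{pr:Bochner}). Formulas of this kind were applied to loop groups by
Freed \cite{Fre88} and Teleman \cite{Tel95}. The formula is useful only if the
metric is positive definite, and this is the main point of the paper: we prove
in Thm.~\ref{th:pos} that the metric is positive definite and that all
irreducible integrable highest weight modules are unitary. The two claims are
proved together by induction. An induction on the height is also used in the
unitarity theorem of Kac and Peterson \cite{KP84}, but there the inductive step
rests on the invariant form.

As further applications we obtain in Sect.~\ref{sec:app} a denominator identity,
which determines the root multiplicities, a Weyl-Kac character formula, and
complete reducibility of integrable modules in the category $\mathcal O$.

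\section{Preliminaries}
\label{sec:prelims}

We work over $\RR$. The statements on relations, homology and characters pass
to $\mathbb C$ by extension of scalars. Brackets are supercommutators, $|x|$ is
the parity of $x$, and elements in formulas are homogeneous. Indices $i,j$ are
taken in $\ZZ/3\ZZ$. We fix integers $k_1,k_2,k_3\ge 2$, not all equal to $2$.

\begin{lemma}\label{le:p}
The system $p_i+p_{i+1}^{-1}=k_i$, $i\in\ZZ/3\ZZ$, has exactly two solutions.
In both, all $p_i$ are real and irrational. In one of them $p_i>1$ for all $i$,
and in the other $0<p_i<1$ for all $i$.
\end{lemma}

\begin{proof}
The number $p_1$ is a fixed point of the composite of the three maps
$z\mapsto k_i-z^{-1}$. This composite is given by a matrix in
$\mathrm{SL}(2,\ZZ)$ of trace $k_1k_2k_3-k_1-k_2-k_3>2$. Hence it has exactly
two fixed points, and they are real and irrational. The three maps preserve
$[1,\infty]$, so one solution satisfies $p_i>1$ for all $i$. The numbers
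$p_i^{-1}$ satisfy a system of the same kind with the cyclic order reversed.
This gives the other solution.
\end{proof}

Given a solution, let $\h$ be a vector space with basis $h_1,h_2,h_3$, and
define $\al_j\in\h^*$ by
\[ \al_i(h_i)=0,\qquad \al_{i+1}(h_i)=1,\qquad \al_{i-1}(h_i)=-p_i. \]
This Cartan matrix has determinant $1-p_1p_2p_3\ne0$. Let $\tilde\g$ be the Lie
superalgebra generated by the even abelian algebra $\h$ and odd elements
$e_i,f_i$ with the relations
\begin{equation}\label{eq:Chev}
[h,e_j]=\al_j(h)e_j,\qquad [h,f_j]=-\al_j(h)f_j,\qquad
[e_i,f_j]=\delta_{ij}h_i.
\end{equation}
Let $\g$ be its quotient by the largest ideal meeting $\h$ trivially. The two
solutions give the superalgebras $Q^\pm(m,n,t)$ of \cite{HoS07}, where $m,n,t$
are the numbers $1-k_i$. Reversing the cyclic order and multiplying $f_i$ and
$h_i$ by $-p_i^{-1}$ replaces $p_i$ by $p_i^{-1}$. Therefore we may and will
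assume that
\[ p_i>1\quad\text{for all $i$.} \]

Let $Q_+=\sum_i\NN_0\al_i$. We write $\gamma\le\eta$ if $\eta-\gamma\in Q_+$.
The height of $\eta\in Q_+$ is the sum of its coefficients. Let
$\Delta_+\subset Q_+$ be the set of positive roots, let
$\g=\m\oplus\h\oplus\n$ be the triangular decomposition, where $\m$ is the
negative part, and let $\bo=\h\oplus\n$. The components of $x\in\g$ in $\m$,
$\h$, $\n$ and $\bo$ are denoted by $x_-$, $x_0$, $x_+$ and $x_\bo$. As in
\cite[Thm.\,1.2, Lemma\,1.5]{Kac90}, the positive and the negative part of
$\tilde\g$ are free, and the following holds.
\begin{itemize}
\item[($*$)] An element of $\n$ of height at least $2$ which is annihilated by
all $\ad f_j$ is zero. The same is true for $\m$ and the $\ad e_j$.
\end{itemize}
In particular $[e_j,e_j]=[f_j,f_j]=0$ in $\g$.

Let $u\mapsto u^*$ be the anti-automorphism of the algebra $U(\g)$ which fixes
$\h$ and interchanges $e_i$ and $f_i$. Then $[x,y]^*=[y^*,x^*]$. For
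$\nu\in\h^*$ we define a symmetric bilinear form on $\m$ by
\[ B_\nu(x,y)=\nu([x^*,y]_0). \]
Let $L(\lambda)$ be the irreducible module with highest weight
$\lambda\in\h^*$ and even highest weight vector $v_\lambda$. It has a
nondegenerate symmetric form with $\la v_\lambda,v_\lambda\ra=1$ and
$\la uv,w\ra=\la v,u^*w\ra$, and its weight spaces are orthogonal. Note that
\begin{equation}\label{eq:BL}
B_\lambda(x,y)=\la xv_\lambda,yv_\lambda\ra\qquad\text{for all $x,y\in\m$.}
\end{equation}

Put
\[ \beta_i=\al_i+\al_{i+1},\quad \beta_i^\vee=h_i-p_{i+1}^{-1}h_{i+1},\quad
E_i=[e_i,e_{i+1}],\quad F_i=E_i^*=[f_i,f_{i+1}]. \]
Then $E_i$ commutes with $e_i$ and $e_{i+1}$, and
\begin{gather}
[f_i,E_i]=e_{i+1},\qquad [f_{i+1},E_i]=-p_{i+1}e_i,\qquad
[E_i,F_i]=p_{i+1}\beta_i^\vee,\label{eq:EF}\\
\al_i(\beta_i^\vee)=\al_{i+1}(\beta_i^\vee)=1,\qquad
\al_{i-1}(\beta_i^\vee)=-k_i.\label{eq:ab}
\end{gather}
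The only positive roots in $\ZZ\al_i+\ZZ\al_{i+1}$ are $\al_i$, $\al_{i+1}$ and
$\beta_i$. The $\beta_i$ and the $\beta_i^\vee$ are bases of $\h^*$ and $\h$,
and $(\beta_j(\beta_i^\vee))$ is a generalized Cartan matrix. Let $W$ be its
Weyl group. It is generated by the reflections
$s_i(\mu)=\mu-\mu(\beta_i^\vee)\beta_i$, and $\ell$ is its length function.
We have
\begin{equation}\label{eq:si}
s_i\al_i=-\al_{i+1},\qquad s_i\al_{i-1}=\al_{i-1}+k_i\beta_i,\qquad
(s_i\mu)(h_i)=p_{i+1}^{-1}\mu(h_{i+1}).
\end{equation}

We call $\mu\in\h^*$ \emph{dominant} if $\mu(\beta_i^\vee)\ge0$ for all $i$,
and \emph{regular dominant} if all these inequalities are strict. Let $P$ be
the lattice of all $\mu$ with $\mu(\beta_i^\vee)\in\ZZ$ for all $i$, and let
$P_{++}$ be the set of its regular dominant elements. By Eq.~\eqref{eq:ab},
$Q_+\subset P$.

\begin{lemma}\label{le:cone}
Let $\mu=\sum_jc_j\al_j\in\h^*$.

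(1) If $\mu$ is dominant and nonzero, then $\mu(h_i)>0$ and $c_i<0$ for all
$i$.

(2) If $\mu\in P$ and $\mu(h_i)=0$, then $c_{i-1}=c_{i+1}=0$.
\end{lemma}

\begin{proof}
(1) Let $p=p_1p_2p_3>1$. Using $h_i=\beta_i^\vee+p_{i+1}^{-1}h_{i+1}$ three
times, we see that $(1-p^{-1})h_i$ is a combination of all three $\beta_j^\vee$
with positive coefficients. Thus $0<\mu(h_i)=c_{i+1}-p_ic_{i-1}$ for all $i$.
Combining these three inequalities gives $c_i>pc_i$.

(2) The $c_j$ are rational by Eq.~\eqref{eq:ab}, and $p_i$ is irrational.
\end{proof}

\section{Reflections}
\label{sec:refl}

A $\g$-module is called \emph{integrable} if it is the sum of its weight spaces
and all $E_i$, $F_i$ act locally nilpotently. A nonzero weight vector is
\emph{singular} if it is annihilated by $\n$. The next two lemmas are
essentially known, cf.\ \cite{Hoy10}, \cite{Ser11}. Define
\begin{align}
z_i&=(\ad E_i)^{k_i}E_{i-1},\notag\\
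r_i&=k_i(\ad E_i)^{k_i-1}[e_{i+1},[e_i,e_{i-1}]]-p_i(\ad E_i)^{k_i}e_{i-1}.
\label{eq:ri}
\end{align}
By Eq.~\eqref{eq:EF}, $r_i=[f_i,z_i]$ in every quotient of $\tilde\g$ in which
all $[e_j,e_j]$ vanish.

\begin{lemma}\label{le:gint}
In $\g$ we have $r_i=z_i=0$. The adjoint module $\g$ is integrable.
\end{lemma}

\begin{proof}
The element $e_i$ commutes with $E_i$ and $E_{i-1}$. Hence, by
Eq.~\eqref{eq:EF}, $z_i$ is annihilated by $e_i$, $f_{i+1}$ and $f_{i-1}$. For
weight reasons $[F_i,E_{i-1}]=[F_{i-1},E_i]=0$. Since
$\beta_{i-1}(\beta_i^\vee)=1-k_i$, we get $[F_i,z_i]=0$ from the representation
theory of $\mathfrak{sl}_2$. Since $k_i\ge2$, we also get $[F_{i-1},z_i]=0$. It
follows that $r_i=[f_i,z_i]$ is annihilated by all $f_j$, and $r_i=0$ by ($*$).
Then
\[ 0=[e_i,r_i]=[h_i,z_i]=(k_i-p_i)z_i, \]
and $z_i=0$. Thus $\ad E_i$ is nilpotent on each of $\h$, $e_i$, $e_{i+1}$,
$E_{i-1}$ and the $f_j$. These generate $\g$, so $\ad E_i$ is locally
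nilpotent. For $F_i$ apply the map $*$.
\end{proof}

\begin{lemma}\label{le:Lint}
(1) The weight of a singular vector in an integrable module belongs to
$P_{++}\cup\{0\}$.

(2) Let $\lambda\in P_{++}\cup\{0\}$. Then $L(\lambda)$ is integrable, and
$L(\lambda)_\mu$ is isometric to $L(\lambda)_{s_i\mu}$ for all $\mu$ and $i$.
\end{lemma}

\begin{proof}
(1) Let $v$ be singular of weight $\lambda\ne0$. Then $\lambda\in P$ is
dominant, so $\lambda(h_i)>0$ by Lemma~\ref{le:cone}. Hence $f_iv\ne0$. This
vector is annihilated by $E_i$, and therefore
$(\lambda-\al_i)(\beta_i^\vee)\ge0$.

(2) Let $\lambda\ne0$, $l=\lambda(\beta_i^\vee)$ and $w=F_i^lf_iv_\lambda$.
Then $w$ is annihilated by $E_i$, $f_i$ and $e_{i+1}$. It follows that $e_iw$
is annihilated by all $e_j$. Its weight is not $\lambda$, so $e_iw=0$. Hence
$h_iw=0$. But $h_i$ acts on $w$ by
$\lambda(h_i)-l=p_{i+1}^{-1}\lambda(h_{i+1})\neq0$, so $w=0$. Since
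$f_iv_\lambda\ne0$ generates $L(\lambda)$, integrability follows from
Lemma~\ref{le:gint}. Finally, let $E=p_{i+1}^{-1/2}E_i$ and $F=E^*$. The
operator $\exp(F)\exp(-E)\exp(F)$ maps $L(\lambda)_\mu$ to
$L(\lambda)_{s_i\mu}$, and its adjoint $\exp(E)\exp(-F)\exp(E)$ is its inverse.
\end{proof}

We recall the standard complex, see \cite{Fuk86}. Let $\mathfrak a$ be a
subalgebra of $\g$ and $V$ a $\g$-module. Let
$C(\mathfrak a,V)=S(\Pi\mathfrak a)\otimes V$, where $\Pi$ is the change of
parity and $S$ is the free supercommutative algebra. It is graded by the
polynomial degree. Let $\ep(x)$ be left multiplication by $\Pi x$, and let
$\pi(x)$ be the action of $x$ on the factor $V$, with the Koszul sign. For
$T\in\mathrm{End}(\mathfrak a)$ let $\widehat T$ be the superderivation of
$S(\Pi\mathfrak a)$ with $\widehat T(\Pi x)=(-1)^{|T|}\Pi(Tx)$. Put
$\Theta(x)=\widehat{\ad x}+\pi(x)$. The boundary $\partial$ is the odd operator
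determined by
\begin{equation}\label{eq:Cartan}
\partial(1\otimes V)=0,\qquad [\partial,\ep(x)]=\Theta(x)\quad
\text{for $x\in\mathfrak a$.}
\end{equation}
It satisfies $\partial^2=0$ and $[\partial,\Theta(x)]=0$. Its homology is
$H_\bullet(\mathfrak a,V)$, and the normalizer of $\mathfrak a$ acts on it.

\begin{propo}\label{pr:refl}
Let $V$ be an integrable module, and let $\mu\in P$ such that $\mu(h_i)\ne0$
and $\mu(h_{i+1})\ne0$.

(1) If $\mu(\beta_i^\vee)=0$, then $H_q(\m,V)_\mu=0$ for all $q$.

(2) If $\mu(\beta_i^\vee)<0$, then
$H_q(\m,V)_\mu\simeq H_{q-1}(\m,V)_{s_i\mu}$ for all $q$, where $H_{-1}=0$.
\end{propo}

\begin{proof}
Let $\vv\subset\m$ be the sum of the root spaces whose weights involve
$\al_{i-1}$. Put $\uu=\vv\oplus\RR f_{i+1}\oplus\RR F_i$. Then
\[ \m=\uu\oplus\RR f_i,\qquad \m':=\uu\oplus\RR e_i \]
are subalgebras containing $\uu$ as an ideal. Let $N_q=H_q(\uu,V)$. On the
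weight spaces where $h_i$ is nonzero we have $N_q=e_iN_q\oplus f_iN_q$, the
kernel of $f_i$ equals its image, and the same holds for $e_i$. Since
$\al_i(h_i)=0$, the Hochschild-Serre spectral sequence gives
\begin{equation}\label{eq:odd}
H_q(\m,V)_\xi\simeq(N_q/f_iN_q)_\xi\simeq(N_q/e_iN_q)_{\xi-\al_i}
\simeq H_q(\m',V)_{\xi-\al_i}
\end{equation}
for all $\xi$ with $\xi(h_i)\ne0$. By Eq.~\eqref{eq:si} this applies to
$\xi=\mu$ and to $\xi=s_i\mu$.

Next, $\m'=\uu'\oplus\RR F_i$, where $\uu'=\vv\oplus\RR f_{i+1}\oplus\RR e_i$
is normalized by $E_i$ and $F_i$. These two elements act locally nilpotently on
$N'_q=H_q(\uu',V)$, and for all $\nu$ there is an exact sequence
\[ 0\to(N'_q/F_iN'_q)_\nu\to H_q(\m',V)_\nu\to
(\ker F_i\cap N'_{q-1})_{\nu+\beta_i}\to0. \]
The left term vanishes unless $\nu(\beta_i^\vee)\ge0$, and the right term
vanishes unless $\nu(\beta_i^\vee)\le-2$. In the latter case the right term is
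isomorphic to $(N'_{q-1}/F_iN'_{q-1})_{s_i(\nu+\beta_i)}$, that is, to
$H_{q-1}(\m',V)_{s_i(\nu+\beta_i)}$. Now take $\nu=\mu-\al_i$. Then
$\nu(\beta_i^\vee)=\mu(\beta_i^\vee)-1$ and
$s_i(\nu+\beta_i)=s_i\mu-\al_i$. Both claims follow from Eq.~\eqref{eq:odd}.
\end{proof}

\begin{remar}
The passage from $U(\m)\simeq U(\uu)\otimes\Lambda(f_i)$ to
$U(\m')\simeq U(\uu)\otimes\Lambda(e_i)$ is the counterpart of the reflection
of a Nichols algebra in \cite[Sect.\,6]{HS10}, with $U(\uu)$ in the role of
the algebra of coinvariants. It is not induced by an element of $W$.
\end{remar}

\section{A Bochner formula}
\label{sec:Bochner}

We begin with a trace identity. It says that the cocycle known from
semi-infinite cohomology vanishes for $\g$, cf.\ \cite{Soe98} for Lie algebras.

\begin{lemma}\label{le:trace}
Let $\gamma\in\Delta_+$ and $y,z\in\g_{-\gamma}$. Then the operator
$x\mapsto[z,[y^*,x]_+]_-$ on $\m$ has finite rank, and its supertrace is
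$-(-1)^{|y|}B_\gamma(y,z)$.
\end{lemma}

\begin{proof}
For $u\in\g$ define $T_u\in\mathrm{End}(\m)$ by $T_u(x)=[u,x]_-$. Let
$R(u,v)=T_{[u,v]}-[T_u,T_v]$. Then
\begin{equation}\label{eq:R}
R(u,v)(x)=[u,[v,x]_\bo]_--(-1)^{|u||v|}[v,[u,x]_\bo]_-,
\end{equation}
so $R(u,v)$ has finite rank. Let $\omega(u,v)=\str R(u,v)$. The Jacobi identity
gives
\begin{multline*}
R([u,v],w)-R(u,[v,w])+(-1)^{|u||v|}R(v,[u,w])\\
=-[R(u,v),T_w]+[T_u,R(v,w)]-(-1)^{|u||v|}[T_v,R(u,w)],
\end{multline*}
and the right hand side has supertrace zero. Hence
\[ \omega([e_i,v],w)=\omega(e_i,[v,w])\pm\omega(v,[e_i,w]). \]
We have $\omega(e_i,f_i)=0$ by Eq.~\eqref{eq:R}, since $[f_i,h_i]=0$. By
induction on the height, $\omega(\g_\gamma,\g_{-\gamma})=0$ for all
$\gamma\in\Delta_+$. For $u=y^*$ and $v=z$ the first term in Eq.~\eqref{eq:R}
vanishes. Thus $x\mapsto[z,[y^*,x]_\bo]_-$ has supertrace zero. Its summand
$x\mapsto[z,[y^*,x]_0]=B_\gamma(y,x)z$ has supertrace
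$(-1)^{|y|}B_\gamma(y,z)$.
\end{proof}

Let $\lambda,\theta\in\h^*$, $\eta\in Q_+$, $\mu=\lambda-\eta$ and $q\ge1$. Let
$C=C(\m,L(\lambda))$, and let $C_{q,\mu}$ be its component of degree $q$ and
weight $\mu$. We assume that $B_\theta$ is positive definite on $\g_{-\gamma}$
for all $\gamma\in\Gamma\cap\Delta_+$, where one of the following holds.
\begin{itemize}
\item[(I)] $\Gamma=\{\gamma\in Q_+\,|\,\gamma\le\eta\}$.
\item[(II)] $\Gamma=\{\gamma\in Q_+\,|\,\gamma<\eta\}$, $q=2$, and $\lambda=0$.
\end{itemize}
Choose a positive definite form $(\,,\,)$ on $\m$ such that the root spaces are
orthogonal and $(\,,\,)=B_\theta$ on $\g_{-\gamma}$ for $\gamma\in\Gamma$. Let
$(x_a)$ be an orthonormal basis with $x_a\in\g_{-\gamma_a}$, and write
$|a|=|x_a|$. For $x\in\m$ let $D_x(y)=[x^*,y]_-$, and let
$L_x\in\mathrm{End}(\m)$ be the adjoint of $D_x$. Since
$[x,y]^*=[y^*,x^*]$, the Jacobi identity gives
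\begin{equation}\label{eq:closed}
B_\theta([x,y],z)=B_\theta(y,D_xz)-(-1)^{|x||y|}B_\theta(x,D_yz)
\end{equation}
for all $x,y,z\in\m$. Therefore
\begin{equation}\label{eq:torsion}
[x,y]=L_xy-(-1)^{|x||y|}L_yx
\end{equation}
whenever the sum of the weights of $x$ and $y$ lies in $-\Gamma$. This is the
usual left-symmetric product of a symplectic Lie algebra \cite{Chu74}.

Let $\iota(x)$ be the superderivation of $S(\Pi\m)$ with
$\iota(x)\Pi y=(x,y)$. We give $S(\Pi\m)$ the positive definite form with
$\la1,1\ra=1$ for which $\iota(x)$ is adjoint to $\ep(x)$, and $C$ the product
form $\la\,,\,\ra$. Adjoints are denoted by $\dagger$. We abbreviate
$\ep(x_a),\iota(x_a),D_{x_a},L_{x_a}$ by $\ep_a,\iota_a,D_a,L_a$. Note that
\[ \widehat T=(-1)^{|T|}\sum_a\ep(Tx_a)\iota_a,\qquad
[\iota_a,\widehat T]=(-1)^{|T|}\iota(T^\dagger x_a),\qquad
\pi(x)^\dagger=\pi(x^*). \]
For $u\in\bo$ let $N(u)=\widehat{T_u}+\pi(u)$, with $T_u$ as in the proof of
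Lemma~\ref{le:trace}. If $u\in\h$, this is the natural action of $u$ on $C$.
Put
\[ N_a=N(x_a^*)=\widehat{D_a}+\pi(x_a^*),\qquad d=\sum_a\ep_aN_a. \]
All sums below are finite on each element of $C$.

\begin{lemma}\label{le:comm}
For all $u\in\bo$,
$[\partial,N(u)]=-(-1)^{|u|}\sum_aN([u,x_a]_\bo)\,\iota_a$.
\end{lemma}

\begin{proof}
Let $\pr:C(\g,L(\lambda))\to C$ be the projection which annihilates all
monomials with a factor in $\Pi\bo$. Then $\pr\,\Theta(u)=N(u)$ on $C$, and
$\pr\,\partial\,\ep(u)=N(u)$ on $C$ by Eq.~\eqref{eq:Cartan}. For $\phi\in C$,
\[ \Theta(u)\phi=N(u)\phi+(-1)^{|u|}\sum_a\ep([u,x_a]_\bo)\iota_a\phi. \]
Now apply $\pr$ to the equation
$\partial\Theta(u)\phi=(-1)^{|u|}\Theta(u)\partial\phi$.
\end{proof}

\begin{propo}\label{pr:Bochner}
Let $\phi\in C_{q,\mu}$. Then $\la d\phi,\psi\ra=\la\phi,\partial\psi\ra$ for
all $\psi\in C_{q+1,\mu}$, and
\begin{equation}\label{eq:Bochner}
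\la\partial\phi,\partial\phi\ra+\la d\phi,d\phi\ra
=\sum_c\la N_c\phi,N_c\phi\ra
+\sum_{a,b}B_\mu(x_a,x_b)\la\iota_a\phi,\iota_b\phi\ra.
\end{equation}
In case (II) we have $\partial\phi=\Pi x$ with $x\in\g_{-\eta}$, and the first
term is to be read as $B_\theta(x,x)$.
\end{propo}

\begin{proof}
We have $N_c^\dagger=\widehat{L_c}+\pi(x_c)$. By Eq.~\eqref{eq:torsion},
\begin{equation}\label{eq:Theta}
\Theta(x_c)=N_c^\dagger-\sum_a(-1)^{|c|(|a|+1)}\ep(L_ax_c)\iota_a
\end{equation}
on every monomial such that $\gamma_c+\gamma_a\in\Gamma$ for each of its
factors $\Pi x_a$. The right hand side is $[d^\dagger,\ep_c]$, where
$d^\dagger=\sum_aN_a^\dagger\iota_a$. By Eq.~\eqref{eq:Cartan} and induction on
the degree, $d^\dagger=\partial$ on all monomials in which the weights of any
two factors add up to an element of $-\Gamma$. This covers $C_{q+1,\mu}$ in
both cases, and $C_{q,\mu}$ in case (I). In case (II), Eq.~\eqref{eq:closed}
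gives for $x\in\g_{-\eta}$ and $\Pi y\,\Pi z\in C_{2,\mu}$
\[ \la d\,\Pi x,\Pi y\,\Pi z\ra
=(-1)^{|y|}\big((D_yx,z)-(-1)^{|y||z|}(D_zx,y)\big)
=(-1)^{|y|}B_\theta(x,[y,z]), \]
while $\partial(\Pi y\,\Pi z)=(-1)^{|y|}\Pi[y,z]$. Hence in both cases the left
hand side of Eq.~\eqref{eq:Bochner} equals $\la[\partial,d]\phi,\phi\ra$.

By Eq.~\eqref{eq:Cartan} and Lemma~\ref{le:comm},
\begin{equation}\label{eq:Lap}
[\partial,d]=\sum_c\Theta(x_c)N_c+\sum_{a,b}\ep_bN([x_b^*,x_a]_0)\iota_a
+\sum_{a,b}\ep_bN([x_b^*,x_a]_+)\iota_a.
\end{equation}
Since $[x_b^*,x_a]_+=(D_ax_b)^*$, the last sum is
$\sum_{a,c}\ep(L_ax_c)N_c\iota_a$. Moving $\iota_a$ past $N_c$, it becomes
\[ \sum_{a,c}(-1)^{|c|(|a|+1)}\ep(L_ax_c)\iota_aN_c-X,\qquad
X=\sum_{a,c}(-1)^{|a||c|}\ep(L_ax_c)\iota(L_cx_a). \]
Eq.~\eqref{eq:Theta} applies to $N_c\phi$. Indeed, a factor $\Pi x_a$ of
$N_c\phi$ satisfies $\gamma_a+\gamma_c\le\eta$, and the inequality is strict if
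$q\ge2$. Thus on $C_{q,\mu}$ Eq.~\eqref{eq:Lap} reduces to
\begin{equation}\label{eq:Lap2}
[\partial,d]=\sum_cN_c^\dagger N_c
+\sum_{a,b}B_{\mu+\gamma_a}(x_b,x_a)\ep_b\iota_a-X.
\end{equation}

Let $y,z$ be elements of the basis $(x_a)$. The coefficient of
$\ep(y)\iota(z)$ in $X$ is
\[ \sum_{a,c}(-1)^{|a||c|}(D_ay,x_c)(D_cz,x_a). \]
It vanishes unless $y$ and $z$ have the same weight $-\gamma$. In that case we
use $(D_ay)^*=[y^*,x_a]_+$ and Lemma~\ref{le:trace} to rewrite it as
\begin{align*}
\sum_a(-1)^{|a|(|y|+1)}\big([[y^*,x_a]_+,z]_-,x_a\big)
&=-(-1)^{|y|}\sum_a(-1)^{|a|}\big([z,[y^*,x_a]_+]_-,x_a\big)\\
&=B_\gamma(y,z).
\end{align*}
Hence $X=\sum_{a,b}B_{\gamma_a}(x_b,x_a)\ep_b\iota_a$, and
Eq.~\eqref{eq:Bochner} follows from Eq.~\eqref{eq:Lap2}.
\end{proof}

\section{Unitarity}
\label{sec:pos}

\begin{theor}\label{th:pos}
(1) For all $\lambda\in P_{++}$ the form on $L(\lambda)$ is positive definite.

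(2) The form $B_\theta$ on $\m$ is positive semidefinite for all dominant
$\theta$, and positive definite for all regular dominant $\theta$.
\end{theor}

\begin{proof}
We show by induction on the height of $\eta\in Q_+$ that (1) holds on the
spaces $L(\lambda)_{\lambda-\eta}$ and, if $\eta\neq0$, that (2) holds on
$\g_{-\eta}$. The case $\eta=0$ is clear. Let $\eta\ne0$, and assume both claims
for smaller heights. Since the form on $L(\lambda)_{\lambda-\eta}$ is
nondegenerate, it is positive definite as soon as it is positive semidefinite.

\emph{Step 1. If $\lambda\in P_{++}$ and $L(\lambda)_{\lambda-\eta}$ is
positive definite, then $B_\lambda$ is positive definite on $\g_{-\eta}$.}

For $\eta=\al_i$ this is Lemma~\ref{le:cone}(1). Otherwise let
$x\in\g_{-\eta}$. By Eq.~\eqref{eq:BL}, $B_\lambda(x,x)\ge0$, and equality
implies $xv_\lambda=0$. Then $[e_j,x]v_\lambda=0$ for all $j$. By induction
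$[e_j,x]=0$, and $x=0$ by ($*$).

Every dominant weight is a limit of positive multiples of elements of $P_{++}$.
Every regular dominant weight is the sum of a dominant weight and a positive
multiple of an element of $P_{++}$. Hence, by Step 1, it remains to prove that
$L(\lambda)_\mu$ is positive definite for all $\lambda\in P_{++}$, where
$\mu=\lambda-\eta$.

\emph{Step 2. If $\mu\notin P_{++}$, then $L(\lambda)_\mu$ is positive
definite.}

If $\mu(\beta_i^\vee)<0$ for some $i$, then $L(\lambda)_\mu$ is isometric to
$L(\lambda)_{s_i\mu}$, and $s_i\mu>\mu$. So the induction hypothesis applies.
Otherwise $\mu$ is dominant and $\mu(\beta_i^\vee)=0$ for some $i$. By
Lemma~\ref{le:cone}(1) for $\lambda$, we have $\mu\ne0$, and hence
$\mu(h_i)>0$. For $v\in L(\lambda)_\mu$,
\[ \mu(h_i)\la v,v\ra=\la e_iv,e_iv\ra+\la f_iv,f_iv\ra. \]
Here $e_iv$ has weight $\mu+\al_i$. The vector $f_iv$ lies in a weight space
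which is isometric to that of $s_i(\mu-\al_i)=\mu+\al_{i+1}$. Both terms are
non-negative by induction.

\emph{Step 3. If $\mu\in P_{++}$ and $B_\mu$ is positive definite on
$\g_{-\eta}$, then $L(\lambda)_\mu$ is positive definite.}

We use Prop.~\ref{pr:Bochner}, case (I), with $q=1$ and $\theta=\mu$. By
induction the form is positive definite on $C_{1,\mu}$ and $C_{2,\mu}$, and on
all weight spaces of $C$ with weight greater than $\mu$. Let
$v\in L(\lambda)_\mu$. Then $v=\partial\phi$ for some $\phi\in C_{1,\mu}$, and
we may choose $\phi$ orthogonal to $\partial C_{2,\mu}$. Then $d\phi=0$, and
Eq.~\eqref{eq:Bochner} gives
\[ \la v,v\ra=\sum_c\la N_c\phi,N_c\phi\ra+\sum_a\la\iota_a\phi,\iota_a\phi\ra
\ge0. \]

\emph{Step 4. The case where $\eta(\beta_i^\vee)>0$ for some $i$.}

We use a second induction, on $\lambda(\beta_i^\vee)$. By Step 2 we may assume
that $\mu\in P_{++}$. Since $\mu(\beta_i^\vee)<\lambda(\beta_i^\vee)$, the
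space $L(\mu)_{\mu-\eta}$ is positive definite by the second induction. By
Step 1, $B_\mu$ is positive definite on $\g_{-\eta}$. Now Step 3 applies.

\emph{Step 5. The case where $-\eta$ is dominant.}

Now $\mu\in P_{++}$, and by Step 3 it suffices to show that $B_\theta$ is
positive definite on $\g_{-\eta}$ for regular dominant $\theta$. We use
Prop.~\ref{pr:Bochner}, case (II), so that the coefficients are trivial and the
weight is $-\eta$. Let $x\in\g_{-\eta}$. The height of $\eta$ is at least $3$
by Lemma~\ref{le:cone}(1). Hence $\Pi x=\partial\phi$ for some
$\phi\in C_{2,-\eta}$, which we choose orthogonal to $\partial C_{3,-\eta}$.
Then $d\phi=0$, and
\[ B_\theta(x,x)=\sum_c\la N_c\phi,N_c\phi\ra
+\sum_{a,b}B_{-\eta}(x_a,x_b)\la\iota_a\phi,\iota_b\phi\ra. \]
Only root spaces of smaller height occur in the second sum, and on them
$B_{-\eta}$ is positive semidefinite by induction. Thus each root space
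contributes a non-negative number, and $B_\theta(x,x)\ge0$.

Assume that equality holds. Then $N(e_j)\phi=0$ for all $j$. Also
$\iota(f_j)\phi=0$ for all $j$, since $B_{-\eta}(f_j,f_j)=-\eta(h_j)>0$. Now
$[e_j,x_a]_\bo$ vanishes unless $x_a\in\RR f_j$. Hence Lemma~\ref{le:comm}
gives $N(e_j)\partial\phi=0$, that is, $[e_j,x]=0$ for all $j$. Therefore $x=0$
by ($*$).
\end{proof}

\section{Homology}
\label{sec:hom}

\begin{propo}\label{pr:van}
Let $\lambda\in P_{++}\cup\{0\}$, and let $\mu$ be regular dominant. Then
$H_q(\m,L(\lambda))_\mu=0$ for all $q\ge1$.
\end{propo}

\begin{proof}
By Thm.~\ref{th:pos} we may use Prop.~\ref{pr:Bochner}, case (I), with
$\theta=\mu$, and the form on $C$ is positive definite. Every homology class
is represented by a cycle $\phi\in C_{q,\mu}$ orthogonal to the boundaries. For
this cycle the left hand side of Eq.~\eqref{eq:Bochner} is zero. The right hand
side is at least $\sum_a\la\iota_a\phi,\iota_a\phi\ra=q\la\phi,\phi\ra$.
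\end{proof}

\begin{theor}\label{th:Kostant}
Let $\lambda\in P_{++}$. Then $H_q(\m,L(\lambda))_\mu$ is one-dimensional if
$\mu=w\lambda$ for some $w\in W$ with $\ell(w)=q$, and zero otherwise.
\end{theor}

\begin{proof}
The case $q=0$ is clear. Let $q\ge1$. We may assume that
$\mu\in\lambda-Q_+$. Then all coefficients of $\mu$ are negative, and
$\mu(h_j)\ne0$ for all $j$ by Lemma~\ref{le:cone}. If $\mu$ is dominant, the
homology vanishes by Prop.~\ref{pr:van} or Prop.~\ref{pr:refl}(1), and $\mu$ is
not of the form $w\lambda$ with $w\neq1$. If $\mu(\beta_i^\vee)<0$, we apply
Prop.~\ref{pr:refl}(2) and induction on $q$. Here we use that
$(w\lambda)(\beta_i^\vee)<0$ if and only if $\ell(s_iw)=\ell(w)-1$.
\end{proof}

Let $\Phi=\Delta_+\cap W\al_1$ be the set of positive odd real roots. It
contains all $\al_j$ by Eq.~\eqref{eq:si}.

\begin{lemma}\label{le:depth}
Let $\gamma\in\Phi$ be not simple. Then $\gamma(\beta_i^\vee)>0$ for some $i$,
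and $s_i\gamma\in\Phi$ for each such $i$.
\end{lemma}

\begin{proof}
If $-\gamma$ were dominant, then $w(-\gamma)\le-\gamma$ for all $w\in W$. By
Lemma~\ref{le:cone}(1) all elements of $W\gamma$ would have three nonzero
coefficients, which is absurd. Next, $s_i\gamma$ is a root by
Lemma~\ref{le:gint}, and $\al_{i-1}$ has the same coefficient in $\gamma$ and
in $s_i\gamma$. This coefficient is positive, since $\gamma$ has odd height and
is not simple.
\end{proof}

Thus every $\gamma\in\Phi$ is moved to a simple root by a sequence of
reflections $s_i$, each of which lowers the height and stays in $\Phi$. Let
$\dep(\gamma)$ be the length of such a sequence. The proof of the next theorem
shows that it does not depend on the sequence.

\begin{theor}\label{th:triv}
Let $0\ne\eta\in Q_+$. Then $H_q(\m,\RR)_{-\eta}$ is one-dimensional if
$\eta=l\gamma$ and $q=l+\dep(\gamma)$ for some $\gamma\in\Phi$ and $l\ge1$, and
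zero otherwise. In particular, $H_2(\m,\RR)$ has dimension six, with weights
$-2\al_i$ and $-(\al_{i-1}+k_i\beta_i)$.
\end{theor}

\begin{proof}
If $\eta=l\al_j$, then the chains of weight $-\eta$ are the multiples of
$(\Pi f_j)^l$, and the claim is clear. If $\eta$ is not a multiple of a simple
root, then $\eta(h_j)\ne0$ for all $j$ by Lemma~\ref{le:cone}(2). Hence
Prop.~\ref{pr:refl} applies to $\mu=-\eta$ and all $i$.

For $\eta=l\gamma$ with $\gamma\in\Phi$ the claim now follows from
Lemma~\ref{le:depth} and Prop.~\ref{pr:refl}(2) by induction on the height.
Conversely, assume that $H_q(\m,\RR)_{-\eta}\ne0$ and that $\eta$ is not a
multiple of a simple root. By Props.~\ref{pr:van} and \ref{pr:refl}(1),
$-\eta$ is not dominant. Hence $H_{q-1}(\m,\RR)_{-s_i\eta}\ne0$ for some $i$.
By induction on $q$, $s_i\eta$ is a positive multiple of an element of $\Phi$,
and then so is $\eta$.

Finally, by Eq.~\eqref{eq:ab}, the roots $\gamma$ with $\dep(\gamma)=1$ are the
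roots $s_i\al_{i-1}=\al_{i-1}+k_i\beta_i$.
\end{proof}

\section{Applications to relations and characters}
\label{sec:app}

\begin{theor}\label{th:rel}
The Lie superalgebra $\n$ is generated by $e_1,e_2,e_3$ with the defining
relations
\begin{gather*}
[e_i,e_i]=0,\\
k_i\,(\ad[e_i,e_{i+1}])^{k_i-1}[e_{i+1},[e_i,e_{i-1}]]
=p_i\,(\ad[e_i,e_{i+1}])^{k_i}e_{i-1},
\end{gather*}
where $i\in\ZZ/3\ZZ$. None of these six relations can be omitted. The
superalgebra $\g$ is defined by \eqref{eq:Chev}, these relations, and the
same relations for the $f_i$.
\end{theor}

\begin{proof}
The automorphism $e_i\mapsto f_i$, $f_i\mapsto-e_i$, $h\mapsto-h$ identifies
$\n$ with $\m$. Let $\tilde\n$ be the free Lie superalgebra on the $e_i$, and
let $K$ be the kernel of $\tilde\n\to\n$. By Hopf's formula,
$K/[\tilde\n,K]\simeq H_2(\n,\RR)$. Homogeneous elements of $K$ generate the
ideal $K$ minimally if and only if they form a basis of this quotient. By
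Thm.~\ref{th:triv} the quotient has the six weights $2\al_i$ and
$\al_{i-1}+k_i\beta_i$, each with multiplicity one.

The elements $[e_i,e_i]$ and $r_i$ have these weights, and they lie in $K$ by
Lemma~\ref{le:gint}. Clearly $[e_i,e_i]\notin[\tilde\n,K]$. Among the six
weights, only $2\al_i$ and $2\al_{i+1}$ are smaller than
$\al_{i-1}+k_i\beta_i$, since $k_j\ge2$ for all $j$. Hence it suffices to show
that $r_i$ is nonzero in the algebra
$\RR\la e_1,e_2,e_3\ra/(e_i^2,e_{i+1}^2)$. In this algebra the word
$(e_ie_{i+1})^{k_i}e_{i-1}$ has the coefficient $-p_i$ in $r_i$.

The last claim follows, since the kernel of $\tilde\g\to\g$ is the sum of its
positive and its negative part.
\end{proof}

We recall what we need about root algebras in the sense of \cite{GHS}. A root
algebra for our Cartan datum is a quotient of $\tilde\g$ which maps onto
$\g=\g^{\mathtt C}$. For every base $\Sigma$ obtained from
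$\{\al_1,\al_2,\al_3\}$ by odd and even reflections, it is also a quotient of
the algebra defined by the Chevalley relations for $\Sigma$, compatibly with
$\h$. In particular, its roots lie in $\NN_0\Sigma\cup-\NN_0\Sigma$. The
universal root algebra $\g^{\mathtt U}$ maps onto all others. Since the Cartan
matrix is invertible, a larger Cartan subalgebra would only add a central
summand.

\begin{theor}\label{th:UC}
The superalgebra $Q^\pm(m,n,t)$ is the only root algebra for its Cartan datum.
In particular, $\g^{\mathtt U}=\g^{\mathtt C}$.
\end{theor}

\begin{proof}
We check that the relations of Thm.~\ref{th:rel} hold in any root algebra. The
odd reflection at $\al_i$ gives the base $\{-\al_i,\beta_i,\beta_{i-1}\}$. With
respect to it, $2\al_i+\al_{i+1}=\beta_i-(-\al_i)$ has coefficients of both
signs. Hence $[[e_i,e_i],e_{i+1}]=0$. Applying $\ad f_{i+1}$ we obtain
$2p_{i+1}[e_i,e_i]=0$.

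Reflecting further at $\beta_i$ gives the base
\[ \{\al_{i+1},\,-\beta_i,\,\beta_{i-1}+(k_i-1)\beta_i\}. \]
With respect to it, the weight $\beta_{i-1}+k_i\beta_i$ of $z_i$ has
coefficients of both signs. Thus $z_i=0$, and $r_i=[f_i,z_i]=0$. The relations
for the $f_i$ follow in the same way.
\end{proof}

\begin{corol}\label{co:list}
Consider an admissible, indecomposable and fully reflectable component of the
root groupoid which has an isotropic root. Then
$\g^{\mathtt U}=\g^{\mathtt C}$, unless $\g^{\mathtt C}=\mathfrak{gl}(1|1)$ or
$\g^{\mathtt U}$ is $\mathfrak{sl}(n|n)^{(i)}$, $i=1,2,4$, or
$\mathfrak{sq}(n)^{(2)}$.
\end{corol}

\begin{proof}
By the theorem of \cite{GHS} and the classification, both stated in the
Introduction, only the components of $Q^\pm(m,n,t)$ have to be considered. For
these we apply Thm.~\ref{th:UC}.
\end{proof}

We turn to representations. A root is even or odd according to its height. Let
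\[ \mathcal R=\prod_{\gamma\in\Delta_+\text{ even}}
(1-e^{-\gamma})^{\dim\g_\gamma}
\prod_{\gamma\in\Delta_+\text{ odd}}(1+e^{-\gamma})^{-\dim\g_\gamma}. \]

\begin{corol}\label{co:char}
The denominator identity
\[ \mathcal R=1-\sum_{\gamma\in\Phi}(-1)^{\dep(\gamma)}
\frac{e^{-\gamma}}{1+e^{-\gamma}} \]
holds. For all $\lambda\in P_{++}$,
\[ \mathcal R\cdot\operatorname{ch}L(\lambda)
=\sum_{w\in W}(-1)^{\ell(w)}e^{w\lambda}. \]
\end{corol}

\begin{proof}
The Euler characteristic of $C(\m,V)$ is $\mathcal R\cdot\operatorname{ch}V$.
Now use Thms.~\ref{th:triv} and \ref{th:Kostant}.
\end{proof}

By Lemma~\ref{le:Lint}(1), this covers all irreducible integrable highest
weight modules. As usual, $\mathcal O$ is the category of weight modules with
finite-dimensional weight spaces whose weights lie in a finite union of sets
$\lambda-Q_+$. We do not distinguish a module from its parity shift.

\begin{corol}\label{co:ss}
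Every integrable module in $\mathcal O$ is a direct sum of modules
$L(\lambda)$ with $\lambda\in P_{++}\cup\{0\}$.
\end{corol}

\begin{proof}
Let $V$ be an integrable highest weight module with highest weight $\lambda$,
and let $J$ be the kernel of $V\to L(\lambda)$. By the long exact homology
sequence, $J/\m J$ is a quotient of $H_1(\m,L(\lambda))$. By
Thms.~\ref{th:Kostant} and \ref{th:triv}, its weights are among the
$s_i\lambda$ if $\lambda\ne0$, and among the $-\al_i$ if $\lambda=0$. None of
these is dominant. But a maximal weight of $J$ is a weight of $J/\m J$, and it
is dominant by Lemma~\ref{le:Lint}(1). Hence $J=0$.

It follows that an integrable extension of $L(\lambda)$ by $L(\lambda')$ splits
unless $\lambda'>\lambda$, because $v_\lambda$ lifts to a singular vector. By
the duality on $\mathcal O$ defined by $*$, it also splits if
$\lambda'>\lambda$.

Now let $M\in\mathcal O$ be integrable, and let $M'$ be the sum of its
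irreducible submodules. Assume that $M'\ne M$. Then $M/M'$ contains a singular
vector, which generates some $L(\lambda)$. Write $M'=M_1\oplus M_2$, where
$M_1$ is the finite sum of the irreducible summands with highest weight greater
than $\lambda$. The extension of $L(\lambda)$ by $M_1$ inside $M/M_2$ splits,
and $M_2$ has no weight greater than $\lambda$. Hence $v_\lambda$ lifts to a
singular vector of $M$. It generates an irreducible submodule not contained in
$M'$, a contradiction.
\end{proof}

\begin{remar}
The positivity in Thm.~\ref{th:pos} has no direct analogue for Kac-Moody
superalgebras with a non-isotropic odd simple root, since
$\mathfrak{osp}(1|2)$ has no nontrivial finite-dimensional unitary modules. For
non-symmetrizable superalgebras of this kind our method does not decide whether
$\g^{\mathtt U}=\g^{\mathtt C}$.
\end{remar}

\begin{thebibliography}{Yam99}

\bibitem[Chu74]{Chu74}
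B.-Y. Chu, \emph{Symplectic homogeneous spaces}, Trans. Amer. Math. Soc.
\textbf{197} (1974), 145--159.

\bibitem[Fre88]{Fre88}
D. S. Freed, \emph{The geometry of loop groups}, J. Differential Geom.
\textbf{28} (1988), 223--276.

\bibitem[Fuk86]{Fuk86}
D. B. Fuks, \emph{Cohomology of infinite-dimensional Lie algebras},
Consultants Bureau, New York, 1986.

\bibitem[GK81]{GK81}
O. Gabber and V. G. Kac, \emph{On defining relations of certain
infinite-dimensional Lie algebras}, Bull. Amer. Math. Soc. \textbf{5} (1981),
185--189.

\bibitem[GL76]{GL76}
H. Garland and J. Lepowsky, \emph{Lie algebra homology and the Macdonald-Kac
formulas}, Invent. Math. \textbf{34} (1976), 37--76.

\bibitem[GHS]{GHS}
M. Gorelik, V. Hinich and V. Serganova, \emph{Root groupoid and related Lie
superalgebras}, arXiv:2209.06253.

\bibitem[HS10]{HS10}
I. Heckenberger and H.-J. Schneider, \emph{Root systems and Weyl groupoids for
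Nichols algebras}, Proc. London Math. Soc. \textbf{101} (2010), 623--654.

\bibitem[HY08]{HY08}
I. Heckenberger and H. Yamane, \emph{A generalization of Coxeter groups, root
systems, and Matsumoto's theorem}, Math. Z. \textbf{259} (2008), 255--276.

\bibitem[Hoy10]{Hoy10}
C. Hoyt, \emph{Regular Kac-Moody superalgebras and integrable highest weight
modules}, J. Algebra \textbf{324} (2010), 3308--3354.

\bibitem[HoS07]{HoS07}
C. Hoyt and V. Serganova, \emph{Classification of finite-growth general
Kac-Moody superalgebras}, Comm. Algebra \textbf{35} (2007), 851--874.

\bibitem[Kac90]{Kac90}
V. G. Kac, \emph{Infinite dimensional Lie algebras}, third ed., Cambridge
University Press, 1990.

\bibitem[KP84]{KP84}
V. G. Kac and D. H. Peterson, \emph{Unitary structure in representations of
infinite-dimensional Lie algebras and a convexity theorem}, Invent. Math.
\textbf{76} (1984), 1--14.

\bibitem[Kos61]{Kos61}
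B. Kostant, \emph{Lie algebra cohomology and the generalized Borel-Weil
theorem}, Ann. of Math. \textbf{74} (1961), 329--387.

\bibitem[Ser11]{Ser11}
V. Serganova, \emph{Kac-Moody superalgebras and integrability}, Developments
and trends in infinite-dimensional Lie theory, Progr. Math., vol. 288,
Birkh\"auser, 2011, pp. 169--218.

\bibitem[Soe98]{Soe98}
W. Soergel, \emph{Character formulas for tilting modules over Kac-Moody
algebras}, Represent. Theory \textbf{2} (1998), 432--448.

\bibitem[Tel95]{Tel95}
C. Teleman, \emph{Lie algebra cohomology and the fusion rules}, Comm. Math.
Phys. \textbf{173} (1995), 265--311.

\bibitem[Yam99]{Yam99}
H. Yamane, \emph{On defining relations of affine Lie superalgebras and affine
quantized universal enveloping superalgebras}, Publ. Res. Inst. Math. Sci.
\textbf{35} (1999), 321--390.

\end{thebibliography}

\end{document}
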